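\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tg}{t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The toppling constant of complete and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the toppling game, Max and Min take turns adding chips to a graph $G$ until chip-firing no longer terminates. Max wants a long game and Min a short one, and the length under optimal play is the toppling number $\tg(G)$. Bonato, Kinnersley, and Pra{\l}at showed that $\tg(K_n)/n^2$ eventually lies between $0.596400$ and $0.637152$. We prove that $\tg(K_n)=\tau n^2+O(n)$ for a constant $\tau$ satisfying
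$$0.5972<\tau<0.6078.$$
The same constant governs all connected quasirandom graphs of large average degree. In particular, whenever $pn\to\infty$, the giant component of $G(n,p)$ asymptotically almost surely has toppling number $(\tau+o(1))pn^2$. A comparison of $G(n,p)$ with $K_n$ was previously known for $pn\ge n^{2/\sqrt{\log n}}$.
\end{abstract}

\maketitle

\section{Introduction}

In the chip-firing process of Bj\"orner, Lov\'asz, and Shor~\cite{BLS}, a \emph{configuration} $c$ assigns a nonnegative number of chips to each vertex of a graph $G$. A vertex $v$ with $c(v)\ge\deg(v)$ may \emph{fire}, passing one chip along each incident edge. The configuration is \emph{volatile} if firing can go on forever. It is shown in~\cite{BLS} that this does not depend on the order of the firings.

The \emph{toppling game} was proposed by Puleo and first investigated by Cranston and West; see~\cite{BKP}. Starting from the empty configuration, Max and Min alternately add a single chip, with Max moving first, until the configuration is volatile. Max tries to make the number of chips large, and Min tries to make it small. The value of the game is the \emph{toppling number} $\tg(G)$. A \emph{round} consists of one move by each player. Because the order of firings is irrelevant, we need only record where the chips were placed.

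Bonato, Kinnersley, and Pra{\l}at~\cite{BKP} proved that
$$0.596400\,n^2<\tg(K_n)<0.637152\,n^2$$
for large $n$. They also proved that $\tg(G(n,p))=(1+o(1))p\tg(K_n)$ asymptotically almost surely (\emph{a.a.s.}, that is, with probability tending to $1$) when $pn\ge n^{2/\sqrt{\log n}}$. They noted that the upper bound in this comparison extends to $pn\gg\log n$, but left the matching lower bound open, and they posed the problem of treating the giant component of sparser random graphs. We know of no later improvement of these results. For the related brushing game, in which each vertex fires only once, Kinnersley and Pra{\l}at~\cite{KP} found the asymptotic value on $K_n$, and on $G(n,p)$ for $pn\gg\log n$.

All graphs below are finite and simple, with $n\ge2$ vertices. For a vector $x$ we write $x(S)$ for the sum of its entries over $S$, and $|x|$ for the sum of all its entries. We put $a_+=\max\{a,0\}$.

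\subsection{Main results}

Our first result shows that $\tg(K_n)/n^2$ converges, and improves both bounds of~\cite{BKP}.

\begin{theorem}\label{main1}
There is a constant $\tau$ such that $\tg(K_n)=\tau n^2+O(n)$. Moreover,
$$0.5972<\tau<0.6078.$$
\end{theorem}

This narrows the gap by a factor of almost four, although we do not determine $\tau$ exactly. The bounds are proved in Section~\ref{complete}, by drawing the game on a cylinder and giving new strategies for both players. Convergence, proved in Section~\ref{random}, comes from a symmetry of the cylinder that exchanges the number of vertices with the firing threshold.

Our second result covers every $p$ for which the average degree tends to infinity.

\begin{theorem}\label{main2}
Suppose that $pn\to\infty$, and let $H$ be the largest component of $G(n,p)$. A.a.s.
$$\tg(H)=\bigl(\tau+O((pn)^{-1/4})\bigr)pn^2.$$
In particular, if $pn-\log n\to\infty$, then a.a.s.\ $\tg(G(n,p))=(1+o(1))p\tg(K_n)$.
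\end{theorem}

The range in the last statement is best possible. If $pn-\log n$ is bounded above, then with probability bounded away from zero there is an isolated vertex, which makes every configuration volatile.

Theorem~\ref{main2} follows from a deterministic statement. Let $e(S,T)$ count the ordered pairs of adjacent vertices in $S\times T$.

\begin{theorem}\label{main3}
Let $d\ge1$ and $1/d\le\eps\le1$. If $G$ is a connected $n$-vertex graph with
$$\Bigl|e(S,T)-\frac dn|S||T|\Bigr|\le\eps dn\qquad\text{for all }S,T\subseteq V(G),$$
then $\tg(G)=(\tau+O(\sqrt\eps))dn$, where the implied constant is absolute.
\end{theorem}

No assumption is made on the minimum degree or on the expansion of small sets.

\section{Complete Graphs}\label{complete}

We begin with a description of volatility that applies to weighted graphs. A \emph{weighting} of an $n$-element set $V$ is a symmetric function $W:V\times V\to[0,\infty)$ whose positive entries form a connected graph. Write $W(S,T)$ for its sum over $S\times T$, and let $L_Wu(v)=\sum_{v'}W(v,v')(u(v)-u(v'))$. Call $f:V\to\R$ \emph{generic} if its values have distinct fractional parts. For such $f$, put
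$$\nu_f(v)=\nu_f^W(v)=\sum_{v'}W(v,v')\ceil{f(v)-f(v')}.$$
If $u=\floor f$ and $\theta=f-u$, then
\begin{equation}\label{eq:nu}
\nu_f=L_Wu+\nu_\theta,\qquad \nu_\theta(v)=W\bigl(v,\{v':\theta(v')<\theta(v)\}\bigr).
\end{equation}
We call $x\in\R^V$ \emph{volatile for $W$} if $x\ge\nu_f$ for some generic $f$. The next lemma justifies the name. It restates the acyclic orientation argument of~\cite{BLS}; see also~\cite{BN,KT}.

\begin{lemma}\label{lem:volatile}
A configuration $c$ of a connected graph is volatile if and only if it is volatile for the adjacency matrix $A$.
\end{lemma}

\begin{proof}
If $c\ge\nu_f$ and $v$ maximizes $f$, then $c(v)\ge\deg(v)$. Firing $v$ leaves a configuration that is at least $\nu_{f-1_v}$, so we can continue forever.

Conversely, an infinite firing sequence contains every vertex infinitely often, since otherwise chips would accumulate without bound at some vertex. Stop once every vertex has fired, and let $u(v)$ count the firings of $v$. Choose $\theta:V\to(0,1)$ strictly decreasing in the time of last firing. Each vertex holds a chip from every neighbour that fired after it last did. Hence $c-L_Au\ge\nu_\theta$, that is, $c\ge\nu_{u+\theta}$.
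\end{proof}

For real $d\ge1$, let $\tg(W,d)$ be the value of the game in which each chip has mass $1/d$ and play stops when the vector of masses is volatile for $W$. This extends the fractional game of~\cite{BKP}. By Lemma~\ref{lem:volatile}, $\tg(G)=\tg(A/d,d)$. Let $W_n$ be the weighting with all entries $1/n$. Diagonal entries have no effect, so $\tg(K_n)=\tg(W_n,n)$.

\begin{lemma}\label{lem:complete}
A vector $x$ is volatile for $W_n$ if and only if $\sum_v\floor{x(v)+k/n}\ge k$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, $n\nu_f$ is an integer vector with sum $\binom n2$ whose entries are distinct modulo $n$. Conversely, every such vector $z$ equals $n\nu_{z/n}$.

For $z\in\Z^V$, let $\phi_z(k)=\sum_v\floor{(z(v)+k)/n}-k$. This function has period $n$, its sum over a period is $|z|-\binom n2$, and $\phi_z(k)-\phi_z(k-1)+1$ counts the $v$ with $n\mid z(v)+k$. Thus the vectors $n\nu_f$ are exactly those with $\phi_z\equiv0$, which proves necessity.

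For sufficiency, start with $z=\floor{nx}$, so that $\phi_z\ge0$. If $\phi_z$ has a positive maximum at $k$, then $n\mid z(v)+k$ for some $v$. Decreasing $z(v)$ by $1$ lowers $\phi_z$ by $1$ on the residue class of $k$, and nowhere else. Repeating this gives $z\le nx$ with $\phi_z\equiv0$.
\end{proof}

We now represent the game $(W_n,d)$ graphically, for an integer $d$. The picture is a periodic form of the grid in~\cite{BKP}; related diagrams are used to compute ranks of configurations in~\cite{CL,DL}. The \emph{cells} are the pairs $(i,j)\in\Z^2$, with $(i,j)$ and $(i-n,j+d)$ identified. If $c(v)$ chips have been placed on each vertex $v$, then $(i,j)$ is \emph{filled} when
$$i\le r_j:=\sum_v\floor{\frac{c(v)}d+1-\frac jd},$$
and \emph{vacant} otherwise. Initially the filled cells are those with $\ceil{i/n}+\ceil{j/d}\le1$. There are $r_{j-1}-r_j$ vertices with $c(v)\equiv j-1\pmod d$, and a chip on any of them increases $r_j$ by $1$. So a move fills any vacant cell $(i,j)$ for which $(i-1,j)$ and $(i,j-1)$ are filled.

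Let $T(n,d)$ be the value of this game if it stops when all cells with $i/n+j/d\le1$ are filled. Exchanging the coordinates gives
\begin{equation}\label{eq:dual}
T(n,d)=T(d,n).
\end{equation}
For $x=c/d$, the stopping rule says that $\sum_v\floor{x(v)+\theta}\ge\floor{n\theta}$ for all $\theta\in\frac1d\Z$. By Lemma~\ref{lem:complete}, this holds if $x$ is volatile, and it implies that $x+1/d$ is volatile. Min can add a chip to every vertex in $n$ rounds, so
\begin{equation}\label{eq:sandwich}
T(n,d)\le\tg(W_n,d)\le T(n,d)+2n+1.
\end{equation}
When $d=n$ the two stopping rules coincide, and $T(n,n)=\tg(K_n)$.

For the rest of the section, $d=n$. Call $(i,j)$ an \emph{in-cell} if $i+j\le n$, and an \emph{out-cell} otherwise. Label it by the integer interval with ends $i$ and $n-j$, taken up to translation by $n$. The in-cells with one-element labels are called \emph{points}, and form a cycle $\Z_n$. The rules now read as follows.
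\begin{enumerate}
\item Initially, the vacant in-cells are the $\binom n2$ subintervals of $[1,n-1]$, and all out-cells are vacant.
\item An in-cell may be filled once all in-cells properly containing it are filled.
\item An out-cell may be filled once all points and all shorter out-cells within its interval are filled.
\item The game ends when no in-cell is vacant.
\end{enumerate}
We refer to vacant in-cells as \emph{vacant intervals}. They are closed under taking subintervals. Let $R$ be their number, and let $F$ be the number of filled out-cells. The length of the game is $\binom n2$ plus the final value of $F$. A maximal run of $g<n$ consecutive filled points makes $\binom g2$ out-cells accessible.

Both of our strategies follow a differential equation. Suppose that Max has filled a run of $sn$ points together with its out-cells, and that one more point costs him $wn$ in-cells. Filling that point and the $sn$ new out-cells lowers $R$ by about $(2w+s)n$, since Min moves too. With $R=\rho n^2$, this suggests
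\begin{equation}\label{eq:ode}
\rho'(s)=-2w(s)-s,\qquad\rho(0)=\tfrac12.
\end{equation}
Let $s_1=0.2784645\ldots$ be the root of $s=e^{-1-s}$, and put $\Phi(m,w)=w^2-\frac12(2w-m)_+^2$. For $0\le s\le s_1$, define $z\in[0,\frac12)$, $w$, and $\rho$ by
$$s=-z-\tfrac12\log(1-2z),\qquad w=1-s-z,\qquad\rho=\Phi(1-s,w)=\tfrac12(1-s)^2-z^2.$$
Since $2zz'=1-2z$, equation~\eqref{eq:ode} holds. Moreover, $w'\le-1$ and $w\le1-s\le2w$, and
$$w(s_1)=\tfrac12(1-s_1)=0.360767\ldots,\qquad\rho(s_1)=w(s_1)^2=0.130153\ldots.$$
This is the opening phase of the ``square versus row'' process of~\cite{BKP}. Each of our bounds continues $w$ and $\rho$ beyond $s_1$ in its own way.

\medskip

We first develop the tools for Min. For an arc $J$ of the cycle, let $N(J)$ count the vacant intervals contained in $J$. The \emph{height} $\omega(J)\ge0$ is defined by
$$\tfrac12\omega(J)(\omega(J)+1)=N(J),$$
and is a concave function of $N(J)$. The \emph{defect} of $J$ is its number of vacant points minus its height.

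Cut the cycle at a filled point, called the \emph{root}, and order the other points from left to right. A \emph{block} is a pair $(J,J')$ of arcs avoiding the root, such that $J$ starts and ends no later than $J'$. We call $J$ and $J'$ its \emph{teeth}; they may be equal or disjoint. Its \emph{span} runs from the start of $J$ to the end of $J'$, and its \emph{width} is
$$\omega(J)+\omega(J')-\omega(J\cap J').$$
A \emph{system} is a set of blocks with disjoint spans, and its width is the sum of their widths. It \emph{protects} the vacant intervals that lie in a tooth. When $J\cap J'\ne\emptyset$, we may \emph{trim} $J$ by deleting its last point, or trim $J'$ by deleting its first point.

\begin{lemma}\label{lem:blocks}
The following statements hold.
\begin{itemize}
\item[(i)] Deleting an end point of an arc lowers its height by at most $1$. The defect is nonnegative, and nondecreasing under inclusion.
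\item[(ii)] The number of vacant points is at least the width of a system plus the defect of any one of its teeth.
\item[(iii)] Trimming does not decrease the width.
\item[(iv)] Filling an unprotected interval changes neither the width nor the height of any tooth. Filling an interval that lies in a tooth lowers the width by at most the loss in height of that tooth.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\ell$ vacant intervals in $J$ contain a given end point. The longest of them has $\ell$ points, so $\ell\le\omega(J)$ and $N(J)-\ell\ge\frac12(\omega(J)-1)\omega(J)$. Also, $\ell=0$ if the point is filled. This gives (i).

Put $C=J\cap J'$. The number of vacant points in $J\cup J'$ is the width of the block, plus the defects of $J$ and $J'$, minus the defect of $C$. So (ii) follows from (i).

For (iii), let $\ell$ be as above for the deleted point. If $\ell\le|C|$, then the tooth and $C$ both lose $\ell$ intervals, and by concavity $C$ loses at least as much height as the tooth. Otherwise $C$ is a vacant interval, and it loses height exactly $1$.

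The only nontrivial case of (iv) is that of an interval in $C$. By concavity, the loss in $\omega(C)$ then offsets the loss in height of the other tooth.
\end{proof}

Suppose that each tooth has a \emph{quota}, lying between $1$ and its height. To \emph{tighten} a system, we repeat two operations for as long as possible. We \emph{split} any block with disjoint teeth $J,J'$ into $(J,J)$ and $(J',J')$, and we trim any tooth whose height exceeds its quota by at least $1$. The width does not decrease, and in the end each height exceeds its quota by less than $1$.

Let $\gamma=2-\sqrt2$. Consider a system of $k$ blocks and width $\mu$ in which two teeth have height $q+O(1)$ and the others have height $r+O(1)$, where $1\le r\le q$. We claim that it protects at most
\begin{equation}\label{eq:area}
q^2-r^2+\gamma r(\mu-2q+2r)+O(n)
\end{equation}
intervals. Let $c_1,\dots,c_k$ be the heights of the intersections $J\cap J'$. Since $kr=O(n)$, the number of protected intervals is $q^2+(k-1)r^2-\frac12\sum c_i^2+O(n)$. Also, $\sum c_i=2q+(2k-2)r-\mu+O(k)$. The claim follows from $\frac12c_i^2\ge\gamma rc_i-\frac12\gamma^2r^2$ and $1-2\gamma+\frac12\gamma^2=0$.

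\begin{lemma}\label{lem:economy}
Let $m\ge q\ge1$. Suppose that some system has width at least $m$ and all teeth of height at least $q$. Then some system with these properties protects at most $\gamma mq+O(n)$ intervals. If the given system has one block and $m\le2q$, then some one-block system with these properties protects at most $\Phi(m,q)+O(n)$ intervals.
\end{lemma}

\begin{proof}
Tighten with quota $q$. For the second statement, do not split: if the teeth become disjoint, keep deleting their end points until both heights are below $q+1$. The width is then still at least $2q\ge m$.

We next remove any excess width. A block with $J=[a,b]$ and $J'=[a',b']$ can be collapsed to $(J,J)$ by repeating the following step. If $b'>b$ and $\omega([a',b'-1])\ge q$, decrease $b'$ by $1$; otherwise decrease $a'$ by $1$. In the latter case, either the new $J'$ lies in $J$, or it is an arc of height less than $q$ extended by two points. So the height of $J'$ stays in $[q,q+2]$. Each step changes the width by at most $1$.

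Collapse every block. Then repeatedly replace two consecutive blocks $(J,J)$ and $(J',J')$ by $(J,J')$, which preserves the width, and collapse the new block. This would eventually leave width less than $q+1$. Stop as soon as the width is less than $m+1$. The first bound is now~\eqref{eq:area} with $r=q$. The second holds because the intersection of the two teeth has height $2q-m+O(1)$.
\end{proof}

Min will also need to move the root. The two \emph{sides} of an arc $J$ at a point $o\in J$ are the parts of $J$ to the left and right of $o$.

\begin{lemma}\label{lem:root}
Suppose that a system has at least two blocks, width $\mu$, and all teeth of height at least $q\ge1$. Let $o$ be a filled point such that each tooth containing $o$ has a side of height at least $q$. Then there is a system rooted at $o$ with at least two blocks, width at least $\mu-1$, and all teeth of height at least $q$.
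\end{lemma}

\begin{proof}
We may assume that $o$ lies in the span of a block $(J,J')$. Call a side \emph{high} if its height is at least $q$.

Suppose first that $o\in J$ and the right side of $J$ is high. If $o\in J'$, trim $J'$ until it avoids $o$; it still contains the right side of $J$. Tighten the cyclically preceding block with quota $q$, and let $J_0$ be the last resulting tooth. Extend $J_0$ up to the point just before $o$, and replace $J$ by its right side. No intersection within a block changes. Since $o$ is filled, $N(J)$ falls by exactly the number $D$ of vacant intervals in the left side, and $N(J_0)$ rises by at least $D$.

Let $g(a)$ be the gain in height from adding $D$ intervals to an arc of height $a$. Then $g(a)$ is nonincreasing and $a+g(a)$ is increasing. The old $J_0$ has height less than $q+1$, and the new $J$ has height at least $q$. So the width falls by at most $g(q)-g(q+1)\le1$. The case in which $o\in J'$ and the left side of $J'$ is high is symmetric.

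In the remaining case, the left side of $J$ is high if $o\in J$, and the right side of $J'$ is high if $o\in J'$. Trim the teeth containing $o$ until $J$ and $J'$ are disjoint, keeping these high sides intact, and then split the block. Now either $o$ lies in no span, or one of the previous cases applies.
\end{proof}

We can now prove the two bounds.

\begin{theorem}\label{upper}
For sufficiently large $n$, we have $\tg(K_n)\le0.60775\,n^2$.
\end{theorem}

\begin{proof}
Let $Y=0.464$. For $s_1<s\le Y$, put $x=Y-s<0.1856$ and
$$w=\tfrac{16}9x,\qquad h=\tfrac34w,\qquad w^+=\tfrac{25}{24}w.$$
Extend $\rho$ continuously by~\eqref{eq:ode}. Then $\rho=\rho_0+0.464x+\frac{23}{18}x^2$, and the value of $\rho(s_1)$ gives $0<\rho_0<10^{-4}$. Expanding in $x$, we obtain
\begin{align}
\gamma(1-s)w^++\tfrac12(s-0.4x)^2-\tfrac12s^2&\le0.396x+1.565x^2\le\rho,\label{eq:stage2}\\
w^2-h^2+\gamma h(1-s-2w+2h)&\le0.419x+1.470x^2\le\rho.\label{eq:stage3}
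\end{align}
Let $B(s)=\int_0^sw$, so that $\rho+\frac12s^2+2B=\frac12$ on $[0,Y]$.

Min will fill only in-cells. Fix a small $\eps>0$. When Max has filled $I$ in-cells, define the current value of $s$ by $B(s)=I/n^2+\eps$. We show that Min can keep the game going until $s\ge Y-\eps$. She makes $\binom n2-I$ moves in all, where $I$ takes its final value. So the length of the game is then at most $(1-2B(Y)+O(\eps))n^2$. This suffices, since
$$1-2B(Y)=\tfrac12+\tfrac12Y^2+\rho_0<0.60775.$$

Min maintains a system with teeth of positive height, and fills a longest unprotected vacant interval. This move is legal whenever such an interval exists. On her turn, $R+F=\binom n2-2I+1=(\rho+\frac12s^2+2\eps)n^2-O(n)$. Hence it is enough that the number $P$ of protected intervals satisfies
\begin{equation}\label{eq:goal}
P+F\le(\rho+\tfrac12s^2)n^2+O(n).
\end{equation}

We record the effect of a move by Max. Let $q(s)$ be one of $w$, $w^+$, and $h$, where we set $w^+=w$ on $[0,s_1]$. In each case $qq'\le-w$, and any jump at $s_1$ is downward. Suppose that a tooth $J$ has height $\omega\ge nq(s)$. Interpolate Max's move by letting $N(J)$ fall and $I$ rise at unit rate. Then $\omega^2$ falls at rate at most $2$, while $(nq)^2$ falls at rate at least $2$. So $\omega\ge nq(s)$ is preserved, and $\omega$ falls at rate at most $1/(nq)$. Thus, if $s$ increases by $\Delta s$, then
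\begin{equation}\label{eq:loss}
\text{the loss in height is at most }n\Delta s\text{ if }q\ge w,\text{ and at most }\tfrac43n\Delta s\text{ if }q=h.
\end{equation}

\emph{Stage 1: $s\le s_1$.} Min maintains a single block of width at least $(1-s)n$, with teeth of height at least $wn$. She starts with $J=J'=[1,n-1]$. Max's moves preserve these properties, by~\eqref{eq:loss} and Lemma~\ref{lem:blocks}(iv). By Lemma~\ref{lem:blocks}(ii), at most $sn$ points are filled, so $F\le\frac12s^2n^2$. Before each move Min applies Lemma~\ref{lem:economy}, which gives $P\le\rho n^2+O(n)$. Thus~\eqref{eq:goal} holds.

\emph{Stage 2.} Once $s>s_1$, Min maintains a system of width at least $(1-s)n$, with teeth of height at least $w^+n$. Again Max's moves preserve this. As long as $F\le\frac12(s-0.4x)^2n^2$ on her turn, Lemma~\ref{lem:economy} and~\eqref{eq:stage2} give~\eqref{eq:goal}.

Suppose that on some turn $F>\frac12(s-0.4x)^2n^2$. Min tightens her system with quota $w^+n$. Since $2w^+<1-s$, it now has at least two blocks. The number of filled points lies between $(s-0.4x)n$ and $sn$. By Lemma~\ref{lem:blocks}(ii), every tooth has defect at most $0.4xn$. Also, the longest run of filled points has length at least
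$$\frac{2F}{sn}\ge\frac{(s-0.4x)^2}{s}\,n>0.14n.$$
Choose a point $o$ in this run.

Let a tooth $J$ containing $o$ have sides of heights $a\ge b$. Then $\omega(J)=\sqrt{a^2+b^2}+O(1)$ and $\omega(J)\ge\frac{25}{24}wn$. If $a<wn$, then $a<\frac{24}{25}\omega(J)$, and so $a+b\ge(\frac{31}{25}-o(1))\omega(J)$. The defect of $J$ would then be at least
$$a+b-\omega(J)\ge(\tfrac14-o(1))wn=(\tfrac49-o(1))xn,$$
a contradiction. So Lemma~\ref{lem:root} applies with $q=wn$. Min moves the root to $o$, and enters the last stage.

\emph{Stage 3.} Call the first and last teeth of the system its \emph{walls}. Before each move, Min tightens with quota $wn$ for the two walls and $hn$ for all other teeth. Let $\sigma$ be $n$ minus the width. Let $y$ be $n$ minus the heights of the walls and the number of points strictly between them. By Lemma~\ref{lem:blocks}(i), a block $(J,J')$ has width at most $\omega(J)+|J'\setminus J|$, and symmetrically. Hence $y\le\sigma$, and at the start of the stage
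\begin{equation}\label{eq:inv}
y+3\sigma\le4sn+4.
\end{equation}
Tightening increases neither $y$ nor $\sigma$, by Lemma~\ref{lem:blocks}(i) and (iii). By~\eqref{eq:loss} and Lemma~\ref{lem:blocks}(iv), a move of Max inside a wall increases each of $y$ and $\sigma$ by at most $n\Delta s$. Any other move leaves $y$ unchanged and increases $\sigma$ by at most $\frac43n\Delta s$. So~\eqref{eq:inv} persists.

Let $g\ge0.14n$ be the length of the filled run containing $o$, and let $\ell$ count the other filled points. Each wall has at least as many vacant points as its height, so $g\le y$. Also $g+\ell\le\sigma$. Therefore
$$g+\tfrac34\ell\le\min\{\sigma,\,sn+1\}.$$
In particular, $\ell\le\frac43(0.324n+1)\le\frac{24}7g$, and this implies $g^2+\ell^2\le(g+\frac34\ell)^2$. Hence $F\le\frac12\min\{\sigma,sn\}^2+O(n)$. By~\eqref{eq:area} and~\eqref{eq:stage3},
$$P\le\rho n^2+\gamma hn(sn-\sigma)+O(n).$$
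If $\sigma\ge sn$, then~\eqref{eq:goal} is immediate. If $\sigma<sn$, it follows from $\gamma hn\le0.15n\le\frac12(sn+\sigma)$.
\end{proof}

For the lower bound, Max extends one run of filled points at its cheaper end, as in~\cite{BKP}. The new ingredient is that he can open a second run if Min keeps both ends too expensive.

\begin{theorem}\label{lower}
For sufficiently large $n$, we have $\tg(K_n)\ge0.59724\,n^2$.
\end{theorem}

\begin{proof}
Now let $Y=0.441$, so that $\frac12+\frac12Y^2=0.5972405$. For $0\le\psi\le\frac12$, consider the curve
$$s=Ye^{\psi/\sqrt7}\Bigl(\cos\psi-\frac{\sin\psi}{\sqrt7}\Bigr),\qquad
w=\frac{2Y}{\sqrt7}e^{\psi/\sqrt7}\sin\psi,\qquad
\rho=2w^2-\frac{Y^2-s^2}2.$$
At $\psi=\frac12$ its coordinates are $s_2=0.370985$, $w=0.193070$, and $\rho=0.046127$, to six decimals. We use it to define $w$ and $\rho$ on $(s_2,Y]$. There $2ww'=-(w+s)$, so the differential equation in~\eqref{eq:ode} holds, and $w(Y)=\rho(Y)=0$. Moreover,
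\begin{equation}\label{eq:middle}
1-s-2w\ge\sqrt{Y^2-s^2}\qquad\text{on }(s_2,Y].
\end{equation}
Indeed, the left side starts above $0.242$ and has derivative $s/w>0$, while the right side is below $0.239$.

On $[s_1,s_2]$, continue $w$ from $w(s_1)$ by $2ww'=-(2w+s)$. Since $w'\le-1$, we have $2w\le1-s$. We put $\rho=w^2=\Phi(1-s,w)$, so~\eqref{eq:ode} again holds. The function
$$\Psi(s,w)=\sqrt{(s+w)^2+w^2}\,\exp\Bigl(-\arctan\frac w{s+w}\Bigr)$$
is increasing in $w$ and constant along this solution, with value $\Psi(s_1,w(s_1))=0.43909\ldots$. On the other hand, $\Psi\bigl(s_2,\sqrt{\rho(s_2+)}\bigr)=0.43901\ldots$. Hence $w(s_2)>\sqrt{\rho(s_2+)}>w(s_2+)$. So $w$ and $\rho$ both jump downward at $s_2$, and both are decreasing and positive on $[0,Y)$.

Max plays in phases. At the start of phase $k$, an arc $Z$ of $k$ points and its $\binom k2$ out-cells are filled. Initially $Z=\{0\}$. Let $R_k$ be the value of $R$ at this time. For each end point of the complementary arc, count the vacant intervals containing it, and let $p_k$ be the smaller count. Max fills these $p_k$ intervals, longest first, adds the point to $Z$, and fills the $k$ new out-cells. He skips any cell that is already filled. Thus
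$$R_{k+1}\ge R_k-2p_k-k,$$
where $R_{k+1}=0$ if the game ends during the phase.

For $s=k/n\le Y$, put $E_k=\rho(s)n^2-R_k$. Suppose that $E_k\ge0$ and $p_k>w(s)n$ at the start of some phase. The first $p_k$ points of the complementary arc form a vacant interval, and so do the last $p_k$. Counting their subintervals gives $R_k\ge\Phi(n-k,p_k)>n^2\Phi(1-s,w)$. This forces $s>s_2$.

In this situation Max changes his plan. Let $q=\ceil{wn}$, and let $M$ be the complementary arc without its first and last $q$ points. Exactly $R_k-q(q+1)$ vacant intervals meet $M$. Max fills them, longest first. Afterwards
$$R\ge2q(q+1)-R_k\ge(2w^2-\rho)n^2=\tfrac12(Y^2-s^2)n^2.$$
By~\eqref{eq:middle}, there are at least $\frac12(Y^2-s^2)n^2-O(n)$ out-cells within $M$, and Max now fills these for as long as he can. Meanwhile $R$ falls by at most $1$ per round. Including the out-cells within $Z$, he obtains $F\ge\frac12Y^2n^2-O(n)$, as required.

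Suppose instead that this situation never arises. If $E_k<0$, then $E_{k+1}<3n$. If $E_k\ge0$, then $p_k\le w(k/n)n$, and~\eqref{eq:ode} gives
$$E_{k+1}-E_k\le2n\bigl(w(k/n)-w((k+1)/n)\bigr).$$
Since $E_1\le n$, it follows that $E_k\le5n$ throughout. So the game reaches a phase $k=(Y-o(1))n$, and again $F\ge(\frac12Y^2-o(1))n^2$.
\end{proof}

\section{Random Graphs}\label{random}

To compare games on different weightings, we measure how far a vector is from being volatile:
$$\delta_W(x)=\inf_f\sum_v\bigl(\nu_f^W(v)-x(v)\bigr)_+,$$
where $f$ ranges over generic functions. For graphs this is the distance studied by Kiss and T\'othm\'er\'esz~\cite{KT}, which is dual to the rank of Baker and Norine~\cite{BN}. It is $1$-Lipschitz in the $\ell^1$ norm. By~\eqref{eq:nu}, it is unchanged when $L_Wu$ is added to $x$ for an integer vector $u$.

From position $x$, Min can finish the game $(W,d)$ within $d\delta_W(x)+n+1$ rounds. Also, $\nu_\theta\ge0$ and $|\nu_\theta|\le\frac12W(V,V)$ in~\eqref{eq:nu}. Hence if $W(V,V)\le2n$, then $\delta_W(x)\le n$ for all $x\ge0$, and $\tg(W,d)\le4dn$.

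Call $W$ \emph{$\eps$-uniform} if $\bigl|W(S,T)-|S||T|/n\bigr|\le\eps n$ for all $S,T\subseteq V$. The only $0$-uniform weighting is $W_n$. This is closeness in the cut norm, which was applied to parallel chip-firing on dense graphs in~\cite{KLT}.

The restriction on $p$ in~\cite{BKP} comes from bounding how often a single vertex can fire. The next lemma avoids this by truncating the function $f$.

\begin{lemma}\label{lem:compare}
Let $n^{-2}\le\eps\le1/36$ and $K=\ceil{\eps^{-1/2}}$, and let $W$ and $W'$ be $\eps$-uniform. If $0\le x\le4K$ and $|x|\le8n$, then
$$\delta_{W'}(x)\le5\delta_W(x)+O(\sqrt\eps\,n).$$
\end{lemma}

\begin{proof}
Fix a generic $f$, and let $\delta=\sum_v(\nu_f(v)-x(v))_+$, where $\nu=\nu^W$. It suffices to prove the bound with $\delta$ in place of $\delta_W(x)$. Since $\delta_{W'}(x)\le n$, we may assume that $\delta\le n$.

Write $f=u+\theta$ as in~\eqref{eq:nu}. After adding an integer to $f$, we may assume that $\{u\ge0\}$ and $\{u\le0\}$ both have at least $n/2$ elements. For a set $S$ of the form $\{u\ge a\}$, we have
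\begin{equation}\label{eq:flux}
\sum_{v\in S,\,v'\notin S}W(v,v')(u(v)-u(v'))\le\nu_f(S)\le x(S)+\delta,
\end{equation}
and every term on the left is nonnegative.

Let $M=16K$, $S^+=\{u>M\}$, and $S^-=\{u<-M\}$. Take $S=S^+$ in~\eqref{eq:flux}, and keep only the terms with $u(v')\le0$. This gives $M(\frac12|S^+|-\eps n)\le4K|S^+|+\delta$. So $4K|S^+|\le\delta+M\eps n$, and
$$\nu_f(S^+)\le2\delta+M\eps n.$$
Next take $S=\{u\ge0\}$, and keep only the terms with $v'\in S^-$. This gives $M(\frac12|S^-|-\eps n)\le9n$, and so $W(S^-,V)=O(\sqrt\eps\,n)$.

Let $\tilde u=\max\{-M,\min\{u,M\}\}$ and $g=\tilde u+\theta$. We compare $\nu_g$ with $\nu_f$ on three sets.
\begin{itemize}
\item On $S^+$ we have $\nu_g\ge0$, and $\nu_g(S^+)\le\nu_f(S^+)$.
\item On $S^-$ we have $\nu_g(v)\le W(v,V)$.
\item Elsewhere, $\nu_g(v)-\nu_f(v)\le\sum_{v'\in S^+}W(v,v')(u(v')-M)$. By~\eqref{eq:flux}, the right sides sum to at most $\nu_f(S^+)$.
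\end{itemize}
Consequently,
$$\sum_v(\nu_g(v)-x(v))_+\le\delta+2\nu_f(S^+)+W(S^-,V)\le5\delta+O(\sqrt\eps\,n).$$

It remains to show that $\|\nu_g^W-\nu_g^{W'}\|_1=O(\sqrt\eps\,n)$. Separating positive and negative terms gives
\begin{equation}\label{eq:cut}
\sum_v|W(v,T)-W'(v,T)|\le4\eps n\qquad\text{for all }T\subseteq V.
\end{equation}
Hence $\|(L_W-L_{W'})1_T\|_1\le8\eps n$. Since $\tilde u+M$ is a sum of $2M$ indicator functions, $\|(L_W-L_{W'})\tilde u\|_1=O(\sqrt\eps\,n)$.

For the term $\nu_\theta$, order $V$ by $\theta$, and divide it into consecutive parts $V_1,\dots,V_K$ of size at most $\ceil{n/K}$. For $v\in V_i$, replace $\nu^W_\theta(v)$ by $W(v,V_1\cup\dots\cup V_{i-1})$. The total error is at most $\sum_iW(V_i,V_i)\le\ceil{n/K}+K\eps n$, and the same holds for $W'$. By~\eqref{eq:cut}, the two resulting vectors differ by at most $4K\eps n$ in $\ell^1$. All these errors are $O(\sqrt\eps\,n)$.
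\end{proof}

We now transfer strategies from one game to another. As in~\cite{BKP}, Min follows an imagined game, and chips are diverted from vertices that hold too many. Here the diversion is done by a random walk.

\begin{lemma}\label{lem:transfer}
Let $d,d'\ge1$, and let $W$ and $W'$ be $\eps$-uniform, where $\eps=0$ or $n^{-2}\le\eps\le1/36$. Then
$$\Bigl|\frac{\tg(W,d)}d-\frac{\tg(W',d')}{d'}\Bigr|=O(\eta n),\qquad\text{where }\eta=\sqrt\eps+\frac1d+\frac1{d'}.$$
\end{lemma}

\begin{proof}
Let $K=\ceil{\eps^{-1/2}}$, with $K=\infty$ if $\eps=0$. Suppose that a vector $X$ with $|X|\le4n$ is built up from chips of mass at most $1$. We construct its \emph{$W$-sweep} $\bar X$ alongside it. When a chip arrives at $v$, let $S=\{\bar X\ge K\}$, and note that $|S|\le4n/K<n$. Run the random walk from $v$ with transition probabilities $W(a,b)/W(a,V)$, and let $\pi$ be the distribution of its first position outside $S$. Add to $\bar X$ the mass of the chip times $\pi$.

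Then $\bar X$ is nondecreasing in time, $\bar X\le K+1$, and $|\bar X|=|X|$. Counting departures and arrivals gives $1_v-\pi=L_Wg_v$, where $g_v(a)W(a,V)$ is the expected number of visits to $a$ before the walk leaves $S$. Since $S$ only grows, $X-\bar X=L_Wg$ for some $g$ supported on the current $S$. Rounding $g$ down gives an integer vector $u$ with
\begin{equation}\label{eq:sweep}
\|X-\bar X-L_Wu\|_1\le2W(S,V)=O(\sqrt\eps\,n).
\end{equation}

Min plays the real game $(W,d)$ and imagines the game $(W',d')$. Let $X$ and $Z$ be the masses placed by Max and Min in the real game, and let $X'$ and $Z'$ be those in the imagined game. Let $\bar X$ be the $W$-sweep of $X$, and let $\bar Z$ be the $W'$-sweep of $Z'$.

After each real move of Max, Min plays imagined rounds for as long as $|X'|<|X|$. In each of them, the imagined Max plays at a vertex where $X'<\bar X$, and Min answers optimally (or arbitrarily, if the imagined game is over). She then makes her real move at a vertex where $Z<\bar Z$. Such a vertex exists, because $|Z|<|X|\le|X'|=|\bar Z|$.

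At the end of each real round, the totals $|X|,|Z|,|X'|,|Z'|$ differ by at most $1/d'$. Also, $X'\le\bar X+1/d'$ and $Z\le\bar Z+1/d$ at every vertex. It follows that
\begin{equation}\label{eq:follow}
\|X'-\bar X\|_1+\|Z-\bar Z\|_1=O(\eta n).
\end{equation}

Consider the real round in which the imagined game ends; if the real game ends earlier, so much the better for Min. Up to the end of this round, each of the four totals is at most $2n+2\le4n$, and $|X|+|Z|\le\tg(W',d')/d'+O(\eta)$. We now have $\delta_{W'}(X'+Z')=0$. By~\eqref{eq:follow} and by~\eqref{eq:sweep} applied to $Z'$, we get $\delta_{W'}(\bar X+\bar Z)=O(\eta n)$. Since $\bar X+\bar Z\le4K$, Lemma~\ref{lem:compare} gives $\delta_W(\bar X+\bar Z)=O(\eta n)$. (If $\eps=0$, then $W=W'$ and this step is trivial.) By~\eqref{eq:follow} and by~\eqref{eq:sweep} applied to $X$, we get $\delta_W(X+Z)=O(\eta n)$.

So Min can finish the real game in $O(\eta dn)$ further rounds. This proves one inequality, and the other follows by symmetry.
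\end{proof}

The case $\eps=0$ completes the proof of our first main result.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $a(n,d)=T(n,d)/(nd)$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:transfer}, we have $|a(n,d)-a(n,d')|=O(1/d+1/d')$. For $m\ge n$, the symmetry~\eqref{eq:dual} now gives
$$a(n,n)=a(n,m)+O(1/n)=a(m,n)+O(1/n)=a(m,m)+O(1/n).$$
Hence $a(n,n)=\tg(K_n)/n^2$ converges to a limit $\tau$, with error $O(1/n)$. The bounds on $\tau$ follow from Theorems~\ref{upper} and~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The weighting $A/d$ is $\eps$-uniform, so $\tg(G)\le4dn$. We may therefore assume that $\eps\le1/36$. Then $n^2\ge e(V,V)\ge dn/2$, and so $\eps\ge1/d\ge1/(2n)\ge n^{-2}$. Applying Lemma~\ref{lem:transfer} to $(A/d,d)$ and $(W_n,n)$, and then Theorem~\ref{main1}, we obtain
\[
\tg(G)/d=\tg(K_n)/n+O(\sqrt\eps\,n)=(\tau+O(\sqrt\eps))n.\qedhere
\]
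\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $d=pn$. For fixed $S$ and $T$, the variable $e(S,T)$ is a sum of independent terms in $[0,2]$. Its variance is at most $2dn$, and its mean is within $d$ of $p|S||T|$. By Bernstein's inequality, it differs from its mean by at least $\lambda=10\sqrt d\,n$ with probability at most
$$2\exp\Bigl(-\frac{\lambda^2}{4dn+4\lambda/3}\Bigr)\le2e^{-5n}.$$
There are $4^n$ pairs $(S,T)$, so a.a.s.\ all of them satisfy $\bigl|e(S,T)-p|S||T|\bigr|\le11\sqrt d\,n$. Assume that this holds.

Every union $S$ of components then satisfies $|S|(n-|S|)\le11n^2/\sqrt d$. In particular, no such union has size between $n/4$ and $3n/4$. Adding components one at a time shows that $H$ has $n'>n/2$ vertices, and hence $n'=(1-O(d^{-1/2}))n$. Theorem~\ref{main3} now applies to $H$, with $pn'$ in place of $d$ and with $\eps=44d^{-1/2}$. This gives the first statement. The second follows from Theorem~\ref{main1}, since $G(n,p)$ is a.a.s.\ connected when $pn-\log n\to\infty$ (see~\cite{JLR}).
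\end{proof}

The main remaining problem is to find $\tau$ exactly. The constant in the error term of Theorem~\ref{main1} is effective, so $\tau$ can in principle be computed to any accuracy by solving finite games, but we know no formula for it. It would also be interesting to decide whether $\tg(H)/n$ converges in probability when $pn$ is a fixed constant greater than $1$.

\end{document}
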